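\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\sub}{\textup{sub}}

\begin{document}

\title[First eigenvalue of sublaplacians on $\mathbb{S}^7$]{Two subriemannian structures on $\mathbb{S}^7$ and the first eigenvalue of the intrinsic sublaplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sphere $\Sph^7$ carries a trivializable and a quaternionic subriemannian structure of rank four. W. Bauer and A. Laaroussi showed that they are neither locally isometric nor isospectral, and their proof of the second assertion rests on small time asymptotics of subelliptic heat kernels. We give a short proof of both assertions which needs no heat kernel and no explicit Clifford matrices. A single orthogonal projection yields the local invariant and the Popp measure of both structures. Testing with the coordinate functions then shows that the spectra differ already in the first positive eigenvalue: it equals $4$ in the quaternionic case and is strictly smaller in the trivializable case.
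\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact regular subriemannian manifold. Its geometry singles out a smooth measure, the Popp measure, and with it an intrinsic sublaplacian having discrete spectrum, \cite{BR,Mo}. Given two such structures on $M$, one would like to decide whether they agree locally and whether the spectrum tells them apart.

On $M=\Sph^7$ there are two natural structures of rank $4$ and step two. The first one, $\Sph^7_Q$, comes from the quaternionic Hopf fibration. The second one, $\Sph^7_T$, was introduced by W. Bauer, K. Furutani and C. Iwasaki in \cite{BFI} and is spanned by four linear vector fields attached to a Clifford module structure of $\mathbb{R}^8$. The main result of W. Bauer and A. Laaroussi in \cite{BL} says that $\Sph^7_T$ and $\Sph^7_Q$ are not locally isometric and that their intrinsic sublaplacians $\Delta^T_\sub$ and $\Delta^Q_\sub$ are not isospectral, see also \cite{B,BLT}. The proof in \cite{BL}, which is the only one we know of, computes the Popp measure and the tangent algebras of $\Sph^7_T$ in an explicit matrix model. It then compares the leading heat coefficients, using the nilpotentization theorem of \cite{CHT} and the heat kernel formula for step two groups in \cite{BGG}.

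In the present paper we reprove this result in an elementary way. Both distributions are orthogonal complements of three anti-commuting complex structures $I_1,I_2,I_3$, and all that we need is encoded in the function
$$s(z)=\langle I_1I_2I_3z,z\rangle .$$
We show that $|s|$ is preserved by local isometries and that the Popp density is a multiple of $(1+s^2)^{-3/2}$. On $\Sph^7_Q$ one has $s\equiv 1$, whereas on $\Sph^7_T$ the function $|s|$ equals $1$ only on two $3$-spheres. This settles the local question around every point. Moreover, a non-constant even density pushes the first positive eigenvalue below $4$, and we obtain
$$0<\lambda_1\big(\Delta^T_\sub\big)<4=\lambda_1\big(\Delta^Q_\sub\big).$$
In particular, the two spectra are different even as sets. Apart from spherical harmonics, the proof only uses the general facts recalled in Section \ref{sec:SR}. No result of \cite{BL} or \cite{BFI} enters.

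Several ingredients have a history. The formulas in Lemma \ref{lem:J} and Corollary \ref{cor:popp} were found in \cite{BL}, and only their derivation is new. Coordinate functions as test functions go back to J. Hersch \cite{He} and R. Reilly \cite{Re}. They were used on CR spheres in \cite{AE}, and for weighted Laplacians on submanifolds of spheres in \cite{DMZ}, where equality likewise forces the density to be constant. The spectrum of $\Delta^Q_\sub$ is well known \cite{ACMM,BW,IV}, and we rederive what we need by restricting to fibres, in the spirit of \cite{BB}. What we add is the uniform treatment of the two structures and the observation that these tools suffice to separate the spectra. We do not revisit the separate results of \cite{BL} on sections of the Hopf distribution and on the dimension of the isometry group.

The paper is organized as follows. Sections \ref{sec:SR} and \ref{sec:two} contain the definitions. The local statement is proved in Section \ref{sec:nil} and the spectral one in Section \ref{sec:eig}, which completes the proof. Section \ref{sec:std} is a supplement on the non-intrinsic sublaplacian of $\Sph^7_T$ defined by the standard measure.

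\section{Subriemannian geometry}\label{sec:SR}

Let $M$ be a compact connected manifold of dimension $d$, and let $\Hor\subset TM$ be a subbundle of rank $m$ with a smooth inner product. We assume {\it step two}, that is, horizontal vector fields and their brackets span every tangent space. A {\it local isometry} is a diffeomorphism between open subsets of two such manifolds whose differential maps one distribution isometrically onto the other.

Let $X_1,\dots,X_d$ be a local frame of $TM$ such that $X_1,\dots,X_m$ is an orthonormal frame of $\Hor$, and let $\eta_1,\dots,\eta_d$ be the dual frame. By \cite[Theorem 1]{BR} the {\it Popp measure} is
\begin{equation}\label{eq:popp}
\mathcal{P}=\frac{|\eta_1\wedge\dots\wedge\eta_d|}{\sqrt{\det B}},\qquad
B^{kl}=\sum_{i,j=1}^m\eta_k([X_i,X_j])\,\eta_l([X_i,X_j]),\quad m<k,l\le d.
\end{equation}

A smooth positive measure $\mu$ defines the sublaplacian $\Delta^\mu_\sub f=-\textup{div}_\mu(\nabla_\Hor f)$, where $\nabla_\Hor$ is the horizontal gradient. It is called {\it intrinsic} if $\mu=\mathcal{P}$, and it does not change when $\mu$ is multiplied by a constant. This operator is essentially selfadjoint on $C^\infty(M)$, and $L^2(M,\mu)$ has an orthonormal basis of smooth eigenfunctions with eigenvalues tending to infinity, \cite{Ho,St}. If $\nabla_\Hor f=0$, then $f$ is also annihilated by the brackets of horizontal fields and so it is constant. Hence the kernel consists of the constants. Let $\lambda_1$ be the first positive eigenvalue. Expansion in eigenfunctions gives Rayleigh's inequality
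\begin{equation}\label{eq:ray}
\lambda_1\int_M f^2\,d\mu\le\int_M\|\nabla_\Hor f\|^2\,d\mu\qquad\text{for } f\in C^\infty(M)\text{ with }\int_Mf\,d\mu=0,
\end{equation}
with equality only if $\Delta^\mu_\sub f=\lambda_1f$.

\section{Quaternionic and trivializable structure}\label{sec:two}

Let $I_1,I_2,I_3$ be skew-symmetric real $8\times8$ matrices with $I_kI_l+I_lI_k=-2\delta_{kl}$. For $z\in\Sph^7$ the vectors $z,I_1z,I_2z,I_3z$ are orthonormal. We put
$$\Hor_z:=\{z,I_1z,I_2z,I_3z\}^\perp\subset T_z\Sph^7$$
and give this rank $4$ distribution the Euclidean inner product. We write $P=P_z$ for the orthogonal projection of $\mathbb{R}^8$ onto $\Hor_z$, and $d\sigma$ for the standard measure of $\Sph^7$. The matrix $\Gamma:=I_1I_2I_3$ is symmetric and orthogonal, so $\Gamma^2=\textup{Id}$. Set
$$s(z):=\langle\Gamma z,z\rangle\in[-1,1].$$
The two structures to be compared are special cases.

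\medskip\noindent
{\it The quaternionic structure $\Sph^7_Q$.} Let $I_1,I_2,I_3$ be the right multiplications by ${\bf i},{\bf j},{\bf k}$ on $\mathbb{H}^2=\mathbb{R}^8$. Then $\Hor$ is the orthogonal complement of the Hopf fibres $z\cdot\Sph^3$. Since $\Gamma z=z\,{\bf kji}=z$, we have
\begin{equation}\label{eq:sQ}
s\equiv1\qquad\text{on }\Sph^7_Q.
\end{equation}

\noindent
{\it The trivializable structure $\Sph^7_T$.} Let $A_1,\dots,A_7$ be any skew-symmetric real $8\times8$ matrices with $A_iA_j+A_jA_i=-2\delta_{ij}$. The distribution of $\Sph^7_T$ is spanned by $A_1z,\dots,A_4z$. As $z,A_1z,\dots,A_7z$ is an orthonormal basis of $\mathbb{R}^8$, this is the case $(I_1,I_2,I_3)=(A_5,A_6,A_7)$. The matrix $A_1$ anti-commutes with $\Gamma$ and therefore exchanges its two eigenspaces, so both have dimension $4$. Writing $z=(x,y)\in\ker(\Gamma-1)\oplus\ker(\Gamma+1)$ we get
\begin{equation}\label{eq:sT}
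s(z)=\|x\|^2-\|y\|^2\qquad\text{on }\Sph^7_T.
\end{equation}

\section{The nilpotent approximation and the Popp measures}\label{sec:nil}

For $\tau\in\mathbb{R}^3$ put $I_\tau:=\sum_k\tau_kI_k$. The covectors at $z$ which annihilate $\Hor_z$ are exactly the $\langle I_\tau z,\cdot\rangle$. The bracket of the nilpotent approximation at $z$ is described by the maps $J_\tau:\Hor_z\to\Hor_z$ with
$$\langle J_\tau X,Y\rangle=\langle I_\tau z,[X,Y]\rangle\qquad\text{for horizontal vector fields }X,Y.$$
Differentiating $\langle I_\tau z,Y\rangle=0$ along $X$, and $\langle I_\tau z,X\rangle=0$ along $Y$, we see that the right hand side equals $-\langle I_\tau X,Y\rangle+\langle I_\tau Y,X\rangle=-2\langle I_\tau X,Y\rangle$. Thus $J_\tau=-2PI_\tau$ on $\Hor_z$.

\begin{lem}\label{lem:J}
The singular values of $\frac12J_\tau$ at $z$ are $\|\tau\|$ and $|s(z)|\,\|\tau\|$, each taken twice.
\end{lem}

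\begin{proof}
Rotating the triple $(I_1,I_2,I_3)$ by an element of ${\bf SO}(3)$ changes neither $\Hor$ nor $\Gamma$. By this and by homogeneity we may assume that $I_\tau=I_1=:I$. Put $u:=I_2z$ and $v:=I_3z$. Then
$$\langle Iu,v\rangle=-\langle I_3I_1I_2z,z\rangle=-s,\qquad\langle Iv,u\rangle=s.$$
The plane spanned by $z$ and $Iz$ is $I$-invariant, hence so is its orthogonal complement $\Hor_z\oplus\mathbb{R}u\oplus\mathbb{R}v$. Consequently
$$a:=PIu=Iu+sv,\qquad b:=PIv=Iv-su.$$
These two vectors are orthogonal, and $\|a\|^2=\|b\|^2=1-s^2$. For $X\in\Hor_z$ Pythagoras' theorem gives
$$\|PIX\|^2=\|IX\|^2-\langle IX,u\rangle^2-\langle IX,v\rangle^2=\|X\|^2-\langle X,a\rangle^2-\langle X,b\rangle^2.$$
This quadratic form on the $4$-dimensional space $\Hor_z$ has the eigenvalues $1,1,s^2,s^2$.
\end{proof}

In particular, $J_\tau\ne0$ for $\tau\ne0$. So no non-zero covector annihilates both $\Hor$ and its brackets, and $\Hor$ is of step two.

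\begin{cor}\label{cor:popp}
The Popp measure is $\mathcal{P}=\big[8(1+s^2)\big]^{-3/2}d\sigma$.
\end{cor}

\begin{proof}
Complete a local orthonormal frame of $\Hor$ by $I_1z,I_2z,I_3z$. The resulting frame is orthonormal, so the numerator in (\ref{eq:popp}) is $d\sigma$. The quadratic form of $B$ sends $\tau$ to the squared Hilbert-Schmidt norm of $J_\tau$, which is $8(1+s^2)\|\tau\|^2$ by Lemma \ref{lem:J}. Hence $B=8(1+s^2)\,\textup{Id}$.
\end{proof}

\begin{thm}\label{thm:local}
No non-empty open subset of $\Sph^7_T$ is isometric to an open subset of $\Sph^7_Q$. Moreover, the isometry group of $\Sph^7_T$ is not transitive.
\end{thm}

\begin{proof}
Let $\xi\ne0$ be any covector at $z$ annihilating $\Hor_z$. By Lemma \ref{lem:J}, $|s(z)|$ is the ratio of the smallest to the largest singular value of the form $(X,Y)\mapsto\xi([X,Y])$ on $\Hor_z$. This description involves only the distribution and its inner product, so local isometries preserve $|s|$. On $\Sph^7_Q$ we have $|s|\equiv1$. On $\Sph^7_T$, by (\ref{eq:sT}), the set $\{|s|=1\}=\{x=0\}\cup\{y=0\}$ is non-empty and has no interior point. Both claims follow.
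\end{proof}

\section{The first eigenvalue}\label{sec:eig}

Let $V_k$ be the vector field $z\mapsto I_kz$, and let $\Delta_{\Sph^7}\ge0$ be the Laplace-Beltrami operator. The $V_k$ generate rotations and so they are divergence free for $d\sigma$. From $\nabla_\Hor f=\nabla f-\sum_k(V_kf)V_k$ we obtain, for a measure $\mu=g\,d\sigma$,
\begin{equation}\label{eq:sub}
\Delta^\mu_\sub f=\Delta_{\Sph^7}f+\sum_{k=1}^3V_k^2f-\langle\nabla_\Hor\log g,\nabla_\Hor f\rangle.
\end{equation}
The coordinate functions $z_i=\langle z,e_i\rangle$ satisfy $\Delta_{\Sph^7}z_i=7z_i$, $V_k^2z_i=-z_i$ and $\nabla_\Hor z_i=Pe_i$. Therefore
\begin{equation}\label{eq:lin}
\Delta^\mu_\sub z_i=4z_i-\langle\nabla_\Hor\log g,e_i\rangle,\qquad i=1,\dots,8.
\end{equation}

\begin{lem}\label{lem:upper}
Let $g>0$ be a smooth non-constant function on $\Sph^7$ with $g(-z)=g(z)$, and let $\mu=g\,d\sigma$. Then $\lambda_1(\Delta^\mu_\sub)<4$.
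\end{lem}

\begin{proof}
Since $g$ is even, each $z_i$ has mean value zero. We insert $z_1,\dots,z_8$ into (\ref{eq:ray}) and add up. As $\sum_iz_i^2=1$ and $\sum_i\|Pe_i\|^2=\textup{tr}\,P=4$, this gives $\lambda_1\le4$. If $\lambda_1=4$, then all eight inequalities are equalities, so $\Delta^\mu_\sub z_i=4z_i$ for every $i$. By (\ref{eq:lin}) we get $\nabla_\Hor g=0$. Then $g$ is constant, which was excluded.
\end{proof}

\begin{lem}\label{lem:Q}
We have $\lambda_1(\Delta^Q_\sub)=4$.
\end{lem}

\begin{proof}
By (\ref{eq:sQ}) and Corollary \ref{cor:popp} the Popp density is constant. Hence $\Delta^Q_\sub=\Delta_{\Sph^7}-C$ with $C:=-\sum_kV_k^2$. Let $E_n$ be the space of spherical harmonics of degree $n$, on which $\Delta_{\Sph^7}=n(n+6)$. It is rotation invariant, so $C$ restricts to a symmetric operator on $E_n$.

Let $f\in E_n$ be an eigenfunction of $C$ and choose $z$ with $f(z)\ne0$. Along the Hopf fibre $\Sph^3\ni q\mapsto zq$ the operator $C$ is the Laplace-Beltrami operator of the unit sphere $\Sph^3$. The function $q\mapsto f(zq)$ is thus a non-zero eigenfunction on $\Sph^3$. It is also a homogeneous polynomial of degree $n$, so its eigenvalue is $j(j+2)$ for some $j\in\{n,n-2,\dots\}$, $j\geq 0$. The eigenvalues of $\Delta^Q_\sub$ on $E_n$ are therefore of the form
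\begin{equation}\label{eq:evQ}
n(n+6)-j(j+2)=4n+(n-j)(n+j+2)\ \ge\ 4n.
\end{equation}
The spaces $E_n$ span $L^2(\Sph^7)$, so $\lambda_1\ge4$. By (\ref{eq:lin}) the value $4$ is attained on $E_1$.
\end{proof}

\begin{thm}\label{thm:spec}
The intrinsic sublaplacians of $\Sph^7_T$ and $\Sph^7_Q$ satisfy
$$0<\lambda_1\big(\Delta^T_\sub\big)<4=\lambda_1\big(\Delta^Q_\sub\big).$$
In particular, they are not isospectral.
\end{thm}

\begin{proof}
By Corollary \ref{cor:popp} and (\ref{eq:sT}), the Popp density of $\Sph^7_T$ is even and non-constant. Apply Lemmas \ref{lem:upper} and \ref{lem:Q}.
\end{proof}

\begin{rem}
We have not needed the first heat invariant, but its formula in \cite{BL} can be read off from Section \ref{sec:nil} by the route taken there. Let $K_t$ be the kernel of $\exp(-\frac t2\Delta^\mu_\sub)$ with respect to $\mu=g\,d\sigma$, and let $2\beta_1(\tau),2\beta_2(\tau)$ be the two double singular values of $J_\tau$ at $z$. The general results of \cite{CHT} and \cite{BGG} combine to give
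$$c_0(z):=\lim_{t\downarrow0}t^5K_t(z,z)=\frac1{(2\pi)^5g(z)}\int_{\mathbb{R}^3}\frac{\beta_1(\tau)}{\sinh\beta_1(\tau)}\cdot\frac{\beta_2(\tau)}{\sinh\beta_2(\tau)}\,d\tau,$$
where $\beta/\sinh\beta:=1$ at $\beta=0$. It remains to insert $\beta_1=\|\tau\|$, $\beta_2=|s(z)|\,\|\tau\|$ and $g=[8(1+s^2)]^{-3/2}$.
\end{rem}

\section{The sublaplacian of the standard measure}\label{sec:std}

Let $\widetilde{\Delta}^T_\sub$ be the sublaplacian of $\Sph^7_T$ for the measure $d\sigma$. It is proved in \cite{BL} by heat kernel methods that its spectrum contains that of $\Delta^Q_\sub$ and that the two operators are not isospectral. Whether the inclusion is strict is left undecided there. Spherical harmonics recover both facts and answer this question.

The matrices $\Gamma I_k$ again satisfy the relations of Section \ref{sec:two}. They preserve the eigenspaces of $\Gamma$, and their product is $\Gamma^4=\textup{Id}$. So we can identify each eigenspace isometrically with $\mathbb{H}$ in such a way that $\Gamma I_1,\Gamma I_2,\Gamma I_3$ become the right multiplications by ${\bf i},{\bf j},{\bf k}$. Let $U_k$ and $W_k$ be the vector fields given by these multiplications in the variable $x$ and $y$, respectively. Then (\ref{eq:sub}) reads
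$$\Delta^Q_\sub=\Delta_{\Sph^7}+\sum_k(U_k+W_k)^2,\qquad\widetilde{\Delta}^T_\sub=\Delta_{\Sph^7}+\sum_k(U_k-W_k)^2.$$
With $C_1:=-\sum_kU_k^2$ and $C_2:=-\sum_kW_k^2$ we arrive at the following relation, which is implicit in \cite[Section 9]{BL}:
\begin{equation}\label{eq:sum}
\widetilde{\Delta}^T_\sub=2\big(\Delta_{\Sph^7}-C_1-C_2\big)-\Delta^Q_\sub.
\end{equation}

\begin{thm}
As sets, the spectra of $\widetilde{\Delta}^T_\sub$ and $\Delta^Q_\sub$ are both equal to $\{0,4,8,\dots\}$. The multiplicity of the eigenvalue $4$ is at least $9$ for $\widetilde{\Delta}^T_\sub$ and equals $8$ for $\Delta^Q_\sub$.
\end{thm}

\begin{proof}
A homogeneous harmonic polynomial of degree $n$ in $x$ alone is an eigenfunction of both operators with eigenvalue $n(n+6)-n(n+2)=4n$.

Conversely, the numbers (\ref{eq:evQ}) are divisible by $4$ because $n-j$ is even. The Casimir operators $C_1,C_2$ commute with all $U_k$ and $W_k$. Hence $E_n$ has a basis of joint eigenfunctions $f$ of $C_1$, $C_2$ and $\Delta^Q_\sub$. Restricting $f$ to the orbits $q\mapsto(xq,y)$, $q\in\Sph^3$, we find an integer $p\geq0$ with $C_1f=p(p+2)f$ and $f(-x,y)=(-1)^pf(x,y)$. In the same way $C_2f=r(r+2)f$ and $f(x,-y)=(-1)^rf(x,y)$. Thus $n\equiv p+r$ mod $2$, and $n(n+6)-p(p+2)-r(r+2)$ is even. By (\ref{eq:sum}), $f$ is an eigenfunction of the non-negative operator $\widetilde{\Delta}^T_\sub$ with an eigenvalue divisible by $4$.

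By (\ref{eq:evQ}) the eigenspace of $\Delta^Q_\sub$ for the eigenvalue $4$ is $E_1$, which has dimension $8$. By (\ref{eq:lin}) we also have $\widetilde{\Delta}^T_\sub=4$ on $E_1$. Finally, $f=\langle x,y\rangle\in E_2$ is constant on the Hopf fibres and linear in each of $x$ and $y$. So $\Delta^Q_\sub f=16f$ and $C_1f=C_2f=3f$, and (\ref{eq:sum}) gives $\widetilde{\Delta}^T_\sub f=4f$.
\end{proof}

\section{Open problems}

We close with two questions which Theorem \ref{thm:spec} does not answer.
\begin{enumerate}
\item What are the value and the multiplicity of $\lambda_1(\Delta^T_\sub)$?
\item Do $\Delta^T_\sub$ and $\Delta^Q_\sub$ have a positive eigenvalue in common?
\end{enumerate}

\end{document}
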